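\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\gP}{{\mathfrak P}}
\newcommand{\kro}[2]{\left( \frac{#1}{#2} \right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Fibonacci and Lucas Perfect Powers]{Elementary and Reciprocity Approaches to\\ Fibonacci and Lucas Perfect Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bugeaud, Mignotte and Siksek found all perfect powers in the Fibonacci and Lucas sequences, using Frey curves, linear forms in logarithms, Thue equations and long computations. We give a complete elementary proof of their theorem for the Lucas sequence, in little more than a page, and deduce their theorem for Fibonacci numbers of even index. For odd $n>1$ we show, by Hilbert reciprocity, that a solution of $F_n=y^p$ with $p\ge 7$ and $n\equiv\pm1\pmod p$ forces $p$ to be a Wall--Sun--Sun prime. This replaces their Thue equations and their long sieve. We do not obtain an independent proof of the whole Fibonacci theorem: for odd $n\not\equiv\pm1\pmod p$ we still quote their work.
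\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{BMS} of Bugeaud, Mignotte and Siksek set the pattern for solving an exponential Diophantine equation that has a trivial solution for every exponent $p$. Linear forms in logarithms bound $p$, and Frey curves show that every solution is congruent to a trivial one to many moduli. No fixed set of congruences can separate a solution from a trivial one. So, for each surviving $p$, one bounds the solutions of a Thue equation and sieves until the modulus exceeds the bound. For the Fibonacci sequence this modulus has more than $8700$ digits, and for the Lucas sequence more than $3300$.

Write $F_n$ and $L_n$ for the solutions of $u_{n+2}=u_{n+1}+u_n$ with $F_0=0$, $F_1=1$ and $L_0=2$, $L_1=1$. The two theorems of \cite{BMS} are these.

\begin{thm}\label{thm:Fib}
If $n\ge0$ and $F_n$ is a perfect power, then $n\in\{0,1,2,6,12\}$.
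\end{thm}

\begin{thm}\label{thm:Luc}
If $n\ge0$ and $L_n$ is a perfect power, then $n\in\{1,3\}$.
\end{thm}

We have two aims:
\begin{enumerate}
\item[(I)] To prove Theorem~\ref{thm:Luc} in full, and Theorem~\ref{thm:Fib} for even $n$, using only the arithmetic of $\Q(\sqrt5)$ and $\Q(\sqrt{-5})$.
\item[(II)] To deal with the trivial solutions $F_{\pm1}=1^p$ by one argument that is uniform in $p$ and needs no upper bound for $n$.
\end{enumerate}
The second aim is met by the following criterion.

\begin{thm}\label{thm:WSS}
Let $p\ge7$ be prime, and let $n>1$ be odd with $n\equiv\pm1\pmod p$. If $F_n$ is a $p$-th power, then $p^2$ divides $F_{p-\kro{p}{5}}$.
\end{thm}

A prime with this property is called a Wall--Sun--Sun prime. There is none below $2\times10^{14}$ \cite{MR}.

\emph{We fall short of an independent proof of Theorem~\ref{thm:Fib}.} For odd $n\not\equiv\pm1\pmod p$ we have no new argument. In Section~\ref{sec:end} we quote that case from \cite{BMS}, where it rests on a linear form in three logarithms, a Frey curve and a computation. No other proof in this paper uses a result of \cite{BMS}.

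The argument runs as follows.
\begin{enumerate}
\item[(i)] Congruences and a $3$-adic comparison in $\Z[\sqrt{-5}]$ reduce the equation $L_n=y^p$ to the case $n\equiv\pm1\pmod6$.
\item[(ii)] In that case, with $\omega=(1+\sqrt5)/2$, both $1-\omega^{-n}$ and $1+\omega^{-n}$ are $p$-th powers up to units. There are two numbers and only one fundamental unit, so a suitable monomial in them is an exact $p$-th power. Its $p$-th root is an algebraic integer too close to $1$. This proves Theorem~\ref{thm:Luc}.
\item[(iii)] The identity $F_{2k}=F_kL_k$ then gives Theorem~\ref{thm:Fib} for even $n$.
\item[(iv)] If $F_n=y^p$ with $n$ odd and $n\equiv1\pmod p$, then certain fixed numbers are $p$-th power residues to moduli built from divisors of $n-1$. Reciprocity turns this into linear relations between three Fermat quotients, and Theorem~\ref{thm:WSS} follows.
\end{enumerate}

Step (ii) does not carry over to Fibonacci numbers of odd index. The corresponding factors $1\pm i\omega^{-n}$ are divisible by different primes above $5$, and no useful monomial cancels these. In step (iv) the moduli depend on the exact powers of $2$ and $5$ in $n-1$; this is how the argument distinguishes $n$ from $1$.

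Section~\ref{sec:survey} recalls earlier work and Section~\ref{sec:prelim} fixes notation. Steps (i), (ii) and (iii) occupy Sections~\ref{sec:red}, \ref{sec:runge} and~\ref{sec:even}. Step (iv) is carried out in Sections~\ref{sec:rec} and~\ref{sec:pm1}, and Theorem~\ref{thm:Fib} is assembled in Section~\ref{sec:end}. Apart from the quoted results, every calculation can be checked by hand.

\section{A Short Account of Earlier Work}\label{sec:survey}

Peth\H{o} \cite{Pe82} and Shorey and Stewart \cite{SS} used Baker's theory to show that a non-degenerate binary recurrence contains finitely many perfect powers. The following results concern our two sequences or the tools applied to them.

\begin{itemize}
\item The Fibonacci squares are $0,1,144$ (Cohn \cite{Co64}, Wyler \cite{Wy}), the cubes are $0,1,8$ (London and Finkelstein \cite{LF}), and the fifth powers are $0,1$ (see McLaughlin \cite{Mc}). For Lucas squares and cubes see \cite{Co65} and \cite{LF}.
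\item If $p\ge3$ is prime, $F_n$ is a $p$-th power and $n\notin\{0,1,2,6\}$, then $F_l$ is a $p$-th power for some prime $l\mid n$ (Peth\H{o} \cite{Pe83}, Robbins \cite{Ro}).
\item The proofs in \cite{BMS} are the only complete proofs of Theorems~\ref{thm:Fib} and~\ref{thm:Luc} that we know. For Theorem~\ref{thm:Luc} they use level-lowering to levels $100$ and $200$, linear forms in logarithms, a relative Thue equation and a six-hour sieve.
\item The analytic tools have since been sharpened. Mignotte and Voutier \cite{MV} lowered the bound on $p$ that three logarithms give for $F_n=y^p$. Lombardo \cite{Lo} refined the estimates for two logarithms and solved $x^2-2=y^p$. Both leave a range of exponents to be treated by machine.
\end{itemize}

Our arguments also have forerunners. The factorisation over $\Z[\sqrt{-5}]$ in step (i) is used for $p\le5$ in \cite[Section~4]{BMS}. Comparing valuations in a binomial expansion goes back to Lebesgue; see \cite{Co93}. Step (ii) is an instance of Runge's method \cite{Ru}. Forming a product of conjugates to remove units, and then approximating its root, is familiar from work on Catalan's equation \cite{BH}, \cite{Mi}. Gheisari \cite{Gh} has recently compared factors of Lehmer numbers of composite index in a similar spirit. We have not seen step (ii) applied to $L_n$ before.

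Step (iv) joins two old ideas. One is Furtw\"angler's derivation of Wieferich's criterion from Eisenstein reciprocity \cite{Fu}. The other is Cohn's choice, for $p=2$, of a modulus depending on the factorisation of $n-1$ \cite{Co64}. The condition in Theorem~\ref{thm:WSS} is the one that Sun and Sun \cite{Sun} obtained for the first case of Fermat's Last Theorem.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime and $\omega=(1+\sqrt5)/2$. The ring $\OO=\Z[\omega]$ is a principal ideal domain whose units are the numbers $\pm\omega^k$. We denote its conjugation by a prime, so that $\omega'=-1/\omega$. For all $n\in\Z$ we have $\omega^n=(L_n+F_n\sqrt5)/2$, and hence
\begin{equation}\label{eqn:id}
L_n^2-5F_n^2=4(-1)^n,\qquad F_{2n}=F_nL_n,\qquad L_{2n}=L_n^2-2(-1)^n.
\end{equation}
For odd $n$ we have $L_n=\omega^n-\omega^{-n}$ and $\sqrt5F_n=\omega^n+\omega^{-n}$. So $F_{-n}=F_n$ and
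\begin{equation}\label{eqn:odd}
L_{3n}=L_n(L_n^2+3),\qquad L_{5n}=L_n(5F_n^2-5F_n+1)(5F_n^2+5F_n+1).
\end{equation}
We also use the standard identity $\gcd(F_m,F_n)=F_{\gcd(m,n)}$.

\begin{lem}\label{lem:cong}
The numbers $F_n$ and $L_n$ are odd unless $3\mid n$, and $3\nmid L_n$ unless $n\equiv2\pmod4$. Moreover:
\begin{enumerate}
\item[(a)] if $n\equiv0\pmod6$ then $2\,\|\,L_n$;
\item[(b)] if $n\equiv3\pmod6$ then $2\,\|\,F_n$ and $2^2\,\|\,L_n$;
\item[(c)] if $n\equiv\pm2\pmod{12}$ then $3\,\|\,L_n$.
\end{enumerate}
\end{lem}

\begin{proof}
The number $\omega^{12}=144\omega+89$ is $1$ modulo $8$ and $-1$ modulo $9$. So it is enough to inspect $0\le n<12$.
\end{proof}

\section{Reduction to Indices Prime to $6$ for Lucas}\label{sec:red}

\begin{prop}\label{prop:red}
If $n\ge0$ and $L_n=y^p$, then $n=3$ or $n\equiv\pm1\pmod6$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:cong} excludes $n\equiv0\pmod6$ and $n\equiv\pm2\pmod{12}$. If $n=3m$ with $m$ odd, it shows that $p=2$ and that the factors $L_m$ and $L_m^2+3$ of $L_n$ are coprime. Then $L_m^2+3$ is a square, so $m=1$.

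There remains $n\equiv\pm4\pmod{12}$. Here $F_n$ is odd and $y$ is prime to $6$. Also $p$ is odd, since $L_n=L_{n/2}^2-2$ is not a square. By \eqref{eqn:id},
\[
(2+F_n\sqrt{-5})(2-F_n\sqrt{-5})=y^{2p},
\]
and the two factors generate coprime ideals. The ring $\Z[\sqrt{-5}]$ has class number $2$ and units $\pm1$. Therefore
\[
2+F_n\sqrt{-5}=(a+b\sqrt{-5})^p,\qquad a^2+5b^2=y^2,
\]
for some integers $a$ and $b$. Expanding gives $a\mid2$ and $b\mid F_n$. As $b$ and $y$ are odd, $a=\pm2$. Then $4+5b^2=y^2\equiv1\pmod3$, so $3\mid b$. Now take real parts:
\[
2-a^p=\sum_{j=1}^{(p-1)/2}\frac{p(p-1)}{2j(2j-1)}\binom{p-2}{2j-2}a^{p-2j}(-5b^2)^j .
\]
Reduction modulo $3$ gives $a=2$, so the left side has $3$-adic valuation $\ord_3(p-1)+1$. Each term on the right has valuation at least
\[
\ord_3(p-1)+2j-\ord_3\bigl(2j(2j-1)\bigr)\ge\ord_3(p-1)+2 .
\]
This is a contradiction.
\end{proof}

\section{Runge's Method for Lucas -- The Odd Index Case}\label{sec:runge}

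\begin{proof}[Proof of Theorem~\ref{thm:Luc}]
By Proposition~\ref{prop:red} it remains to exclude $L_n=y^p$ with $n\ge5$ and $n\equiv\pm1\pmod6$. Then $y$ is odd. Put $u=\omega^n$ and $z=1/u$, so that $0<z<1/10$ and $z'=-u$.

The elements $1-z$ and $1+z$ of $\OO$ have sum $2$ and product $zy^p$, so they are coprime. They are also positive. Hence
\[
1-z=\omega^s\alpha^p,\qquad 1+z=\omega^t\beta^p,
\]
with $s,t\in\Z$ and positive $\alpha,\beta\in\OO$. If $p\mid s$, let $(a,b)=(1,0)$. Otherwise let $b=1$ and choose $0\le a\le p-1$ with $p\mid sa+t$. In both cases there is a positive $\gamma\in\OO$ with
\[
\gamma^p=(1-z)^a(1+z)^b,\qquad 0\le a,b<p,\qquad 1\le a+b\le p .
\]
These inequalities give $1-z<\gamma<1+z$. Conjugating, we find $|\gamma'|^p=(u+1)^a(u-1)^b$, and so $1<|\gamma'|\le u+1$. In particular $\gamma\ne1$.

Thus $\delta=u(\gamma-1)$ is a non-zero element of $\OO$ with
\[
|\delta|<1,\qquad |\delta'|\le z(u+2)=1+2z<\omega .
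\]
Its norm is less than $2$ in absolute value, so it is a unit. But a unit with $|\delta|<1$ is $\pm\omega^{-k}$ for some $k\ge1$, and then $|\delta'|=\omega^k\ge\omega$. This contradiction proves the Theorem.
\end{proof}

\section{Fibonacci -- The Even Index Case}\label{sec:even}

\begin{prop}\label{prop:even}
If $n>0$ is even and $F_n=y^p$, then $n\in\{2,6,12\}$.
\end{prop}

\begin{proof}
Call a positive integer \emph{good} if its odd part is a $p$-th power. If $F_{2k}=F_kL_k$ is good then so are $F_k$ and $L_k$, because by \eqref{eqn:id} they share no odd prime factor. If $k$ is odd and $L_{3k}=L_k(L_k^2+3)$ is good then so is $L_k$, because $3\nmid L_k$.

Write $n=2^em$ and $m=3^jr$ with $r$ prime to $6$. The first remark shows that $L_m,L_{2m},L_{4m},\dots,L_{n/2}$ are good. The second shows that $L_r,L_{3r},L_{9r},\dots,L_m$ are good. As $L_r$ is odd, Theorem~\ref{thm:Luc} gives $r=1$. As $L_9=4\cdot19$ is not good, $m=1$ or $3$. Finally, neither $L_2=3$ nor $L_{12}=2\cdot7\cdot23$ is good. So $n=2$ if $m=1$, and $n=6$ or $12$ if $m=3$.
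\end{proof}

\section{A Reciprocity Formula for Fermat Quotients}\label{sec:rec}

In this section and the next, $p\ge7$. Let $\eta=e^{2\pi i/5}$ and $\K=\Q(i,\eta)$. This field has degree $8$, contains $\sqrt5$, and is unramified at $p$. It has two primes $\gP_+$, $\gP_-$ above $5$. They satisfy $\gP_\pm^4=(2\pm i)$ and have residue field $\F_5$.

The ring $R=\OO_\K/p\OO_\K$ is a product of subfields of $\F_{p^4}$. For $a\in\K$ prime to $p$, define the Fermat quotient
\[
q(a)=\frac{a^{p^4-1}-1}{p}\in R .
\]
The map $q$ takes products to sums, vanishes on roots of unity and commutes with the Galois action. Also $q(1+p\gamma)=-\gamma$ for $p$-integral $\gamma$. Since $\omega\omega'=-1$, there are $X,Y,Z\in\F_p$ with
\[
q(\omega)=X\sqrt5,\qquad q(2\mp i)=Y\pm Zi,\qquad q(\sqrt5)=Y .
\]
Let $T\colon R\to\F_p$ be induced by $\frac18\Tr_{\K/\Q}$. Thus $T(1)=1$, and $T$ vanishes at $i$, $\sqrt5$ and $i\sqrt5$. For $x\in\OO_\K$ define $c(x)\in R$, in each residue field separately, by
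\[
c(x)=\frac{x+1}{x-1}\quad\text{if }x\ne1,\qquad c(1)=0 .
\]
Our goal here is the following formula.

\begin{prop}\label{prop:rec}
Let $x$ be a unit of $\K$ with $x\equiv2s_\pm\pmod{\gP_\pm}$, where $s_+,s_-\in\{1,-1\}$. Let $a\in\K$ generate the fractional ideal $\gP_+^{m_+}\gP_-^{m_-}$. Suppose that $a$ is a $p$-th power modulo every prime of $\K$ that divides $x^p-1$ but not $5p$. Then
\[
T\bigl(q(a)c(x)\bigr)=\tfrac14(s_+m_++s_-m_-)Z .
\]
\end{prop}

Fix a primitive $p$-th root of unity $\zeta$, and put $\lambda=1-\zeta$ and $b(x)=x\zeta^{-1}-\zeta$. For a finite place $v$ of $\K(\zeta)$, write the Hilbert symbol of order $p$ as $\zeta^{[f,g]_v}$ with $[f,g]_v\in\F_p$. We use its standard properties \cite[V.3 and VI.8]{Ne}:
\begin{itemize}
\item It is bilinear, antisymmetric and Galois equivariant, and $[f,1-f]_v=0$.
\item If adjoining $g^{1/p}$ gives an extension unramified at $v$, whose Frobenius multiplies $g^{1/p}$ by $\zeta^r$, then $[f,g]_v=r\ord_v(f)$. In particular, two $v$-units pair to $0$ when $v\nmid p$.
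\item For $f,g\in\K(\zeta)^*$ we have the reciprocity law $\sum_v[f,g]_v=0$.
\end{itemize}
The next Lemma is classical. It is the local computation behind Eisenstein's law, and belongs to the circle of the Artin--Hasse formulae \cite{AH}. We include a proof.

\begin{lem}\label{lem:local}
If $a\in\K$ is prime to $p$ and $x\in\OO_\K$, then
\[
\sum_{v\mid p}[a,b(x)]_v=8\,T\bigl(q(a)c(x)\bigr).
\]
\end{lem}

\begin{proof}
Let $E$ be the completion of $\K$ at a prime above $p$. Exactly one place $v$ lies over it, with completion $E(\zeta)$ and uniformiser $\lambda$. Let $\Tr$ be the trace from the residue field to $\F_p$. It suffices to show that $[a,b(x)]_v=\Tr(q(a)c(x))$. We drop the subscript $v$.

First let $g=1+p\lambda\gamma$ with $\gamma$ integral, and write $g^{1/p}=1+\lambda\theta$. Since $p/\lambda^{p-1}\equiv-1\pmod\lambda$, the element $\theta$ satisfies a monic equation with reduction $\theta^p-\theta+\gamma=0$. So the extension is unramified, and Frobenius sends $\theta$ to $\theta-\Tr\gamma$ modulo $\lambda$. It therefore multiplies $g^{1/p}$ by $\zeta^{\Tr\gamma}$, and $[f,g]=\ord_v(f)\Tr\gamma$.

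Next we claim that
\begin{equation}\label{eqn:loc}
[a,h]=\Tr\bigl(q(a)h_1\bigr)\qquad\text{if } h\equiv1+h_1\lambda\pmod{\lambda^2}.
\end{equation}
We may assume $h\ne1$. Put $A=a^{p^4-1}$ and $f=(1-h)A$. Then $1-f=hg$, where $g\equiv1+p\lambda q(a)h_1\pmod{p\lambda^2}$. Hence
\[
0=[f,1-f]=[A,h]+[f,g]=-[a,h]+\ord_v(f)\Tr\bigl(q(a)h_1\bigr).
\]
Either $\ord_v(f)=1$ or $h_1\equiv0\pmod\lambda$, so \eqref{eqn:loc} follows.

Finally, the automorphism $\zeta\mapsto\zeta^{-1}$ of $E(\zeta)/E$ shows that $[a,b_0]=0$ if $b_0\in E^*$ or $b_0=\zeta^{-1}-\zeta$. If $x-1$ is a unit of $E$, take $b_0=x-1$. Otherwise $x\equiv1\pmod{\lambda^{p-1}}$, and we take $b_0=\zeta^{-1}-\zeta$. In both cases $b(x)/b_0\equiv1+c(x)\lambda\pmod{\lambda^2}$, and \eqref{eqn:loc} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
We apply the reciprocity law to $a$ and $b(x)$. Let $v\nmid5p$. If $v\nmid b(x)$, both are units at $v$. If $v\mid b(x)$, then $v\mid x^p-1$, so $a$ is a local $p$-th power. In either case $[a,b(x)]_v=0$.

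Let $\gP$ be one of $\gP_\pm$, and let $s,m$ be the corresponding $s_\pm,m_\pm$. Write $\gP^4=(2-\iota)$ with $\iota\in\{i,-i\}$, so that $x\equiv s\iota\pmod\gP$. The number $b(s\iota)$ is a global unit, because $s\iota\zeta^{-2}$ has order $4p$. For $v\mid\gP$ we have $b(x)\equiv b(s\iota)\pmod v$, and $a^4/(2-\iota)^m$ is a $v$-unit. Hence
\[
4[a,b(x)]_v=m\,[2-\iota,b(s\iota)]_v .
\]
The symbol on the right vanishes at all places not dividing $p\gP$. Since $c(s\iota)=-s\iota$, the reciprocity law and Lemma~\ref{lem:local} give
\[
\sum_{v\mid\gP}[2-\iota,b(s\iota)]_v=-8\,T\bigl((Y+Z\iota)(-s\iota)\bigr)=-8sZ .
\]
So the places above $5$ contribute $-2(s_+m_++s_-m_-)Z$ to $\sum_v[a,b(x)]_v$. Those above $p$ contribute $8\,T(q(a)c(x))$, and the total is zero.
\end{proof}

\section{Fibonacci -- The Case $n\equiv\pm1\pmod p$}\label{sec:pm1}

Let $n$ and $p$ be as in Theorem~\ref{thm:WSS}, with $F_n=y^p$. Replacing $n$ by $-n$ if necessary, we assume that $n\equiv1\pmod p$ and $n\ne1$.

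Put $w=i\omega$. Then $w+w^{-1}=i$, so $(1\pm w)^2=\pm w(2\pm i)$. Hence
\begin{equation}\label{eqn:w}
(1\pm w)=\gP_\pm^2,\qquad 2q(1\pm w)=X\sqrt5+Y\mp Zi .
\end{equation}

\subsection{Relations Between the Fermat Quotients}

\begin{lem}\label{lem:power}
The numbers $(1-w^n)/(1-w)$ and $(1+\omega^{2n})/(1+\omega^2)$ are $p$-th powers in $\OO_\K$.
\end{lem}

\begin{proof}
The second number is $\omega^{n-1}F_n$. For the first, put $\Psi=w^{(1-n)/2}(1-w^n)/(1-w)$. This is an integer polynomial in $w+w^{-1}$, so it lies in $\Z[i]$. Since $\overline w=-w$, we have $\Psi\overline\Psi=F_n$. A common divisor of $\Psi$ and $\overline\Psi$ divides both $1-w^n$ and $1+w^n$, and hence $2$. But $F_n$ is odd, by Lemma~\ref{lem:cong}. So $\Psi$ is a unit times a $p$-th power in $\Z[i]$. The units of $\Z[i]$ are $p$-th powers, and so is $w^{(n-1)/2}$.
\end{proof}

\begin{lem}\label{lem:even}
Write $n-1=dt$, where $d>0$ is even and $p\mid t$.
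\begin{enumerate}
\item[(a)] If $t\equiv2\pmod4$ and $w^d\not\equiv1\pmod p$, then $Z=0$.
\item[(b)] Let $t$ be odd and put $\chi=(-1)^{(t-1)/2}$. If $p\mid L_d$, then $Z=0$. Otherwise
\[
\bigl(L_d-2(-1)^{d/2}\bigr)Z=15\chi F_dX .
\]
\item[(c)] If $4\mid t$, $5\nmid t$ and $w^d\equiv-1\pmod p$, then $Z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $x=w^d/\rho$, with $\rho=i$ in (a) and (b), and $\rho=i\eta$ in (c). Then $x\equiv-i$ modulo both $\gP_\pm$, so $s_+=1$ and $s_-=-1$. Modulo a prime dividing $x^p-1$ we have $x^t\equiv1$, that is, $w^n\equiv\rho^tw$. If this prime does not divide $5$, then Lemma~\ref{lem:power} shows that
\[
a=\frac{1-\rho^tw}{1-w}
\]
is a $p$-th power modulo it. In each case we shall see that $a$ is a unit outside $5$, so Proposition~\ref{prop:rec} applies.

Put $S=(-1)^{d/2}L_d$ and $D=(-1)^{d/2}F_d$, so that $w^d+w^{-d}=S$ and $w^d-w^{-d}=D\sqrt5$. If $\rho=i$ and $p\nmid S$, then
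\[
c(x)=\frac{w^d+i}{w^d-i}=\frac{D\sqrt5+2i}{S}.
\]
If $\rho=i$ and $p\mid S$, then $x^2\equiv1\pmod p$, so $c(x)=0$.

(a) Here $a=(1+w)/(1-w)$, so $m_\pm=\pm2$ and $q(a)=-Zi$ by \eqref{eqn:w}. The Proposition gives $0=Z$ if $p\mid S$, and $2Z/S=Z$ otherwise. Since $S-2=w^{-d}(w^d-1)^2\not\equiv0\pmod p$, we get $Z=0$.

(b) Here $1-i^tw=1+\chi\omega$, which is $\omega^2$ if $\chi=1$ and $-\omega^{-1}$ if $\chi=-1$. So $m_+=0$, $m_-=-2$ and $2q(a)=3\chi X\sqrt5-Y-Zi$. The Proposition gives $0=Z$ if $p\mid S$, and $(15\chi DX+2Z)/S=Z$ otherwise. This is the stated relation.

(c) The number $1-\eta^tw$ divides $1-w^{10}=5\sqrt5\,\omega^5$. It is congruent to $2$ modulo $\gP_+$, and to $1-\eta^t$ modulo $\gP_-^2$. As $(1-\eta^t)=\gP_+\gP_-$, it generates $\gP_-$. Thus $(a)=\gP_-^{-1}$, and the Proposition gives $T(q(a)c(x))=Z/4$.

We now compute this trace directly. The quotient of $(a/\overline a)^4$ by $(2+i)/(2-i)$ is a unit whose conjugates all have modulus $1$, so it is a root of unity. Therefore $q(a)-q(\overline a)=-Zi/2$. Also $c(x)=c(i/\eta)$, which changes sign under complex conjugation. Hence
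\[
T\bigl(q(a)c(x)\bigr)=\tfrac12T\bigl((q(a)-q(\overline a))\,c(i/\eta)\bigr)=-\tfrac14Z\,T\bigl(i\,c(i/\eta)\bigr).
\]
The identity $\sum_{j=0}^4c(\xi\eta^j)=5c(\xi^5)$ of rational functions shows that $c(i/\eta)$ has trace $4c(i)=-4i$ down to $\Q(i)$. So $T(i\,c(i/\eta))=1$. We obtain $-Z/4=Z/4$, and $Z=0$.
\end{proof}

\begin{lem}\label{lem:odd}
Write $n-1=dt$, where $d=5^f$ with $f\ge0$ and $5\nmid t$. For $\delta=\pm1$ put $N_\delta=5F_d^2-5\delta F_d+1$. If $p\nmid N_\delta$, then
\begin{equation}\label{eqn:five}
L_d\Bigl(Y+5\kro{t}{5}(1-2\delta F_d)X\Bigr)=2N_\delta Z .
\end{equation}
In particular, if $p\nmid F_{10d}$ then $Z=\pm L_dX$.
\end{lem}

\begin{proof}
For $5\nmid r$ we have $\eta^r+\eta^{-r}=\bigl(\kro{r}{5}\sqrt5-1\bigr)/2$, and so
\[
|1+\eta^r\omega^2|^2=\omega^2(3+\eta^r+\eta^{-r})=\sqrt5\,\omega^{2+\kro{r}{5}} .
\]
Since $\Q(\eta)$ has only one prime above $5$, the quotient of $1+\eta^r\omega^2$ by its complex conjugate is a unit, and hence a root of unity. Thus $(1+\eta^r\omega^2)^2$ equals the number displayed, up to a tenth root of unity. Such a root of unity is a $p$-th power.

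Choose $j$ with $\kro{j}{5}=\delta$, and take $x=\omega^d/\eta^j$. Since $\omega\equiv-2\pmod{\sqrt5}$ and $d\equiv1\pmod4$, we have $s_+=s_-=-1$. Consider a prime dividing $x^p-1$ but not $5$. As $p\mid t$, we have $\omega^n\equiv\eta^{jt}\omega$ modulo this prime. So $(1+\eta^{2jt}\omega^2)/(\sqrt5\,\omega)$ is a $p$-th power modulo it, by Lemma~\ref{lem:power}. Squaring and inverting, we see that the same is true of
\[
a=\sqrt5\,\omega^{\epsilon},\qquad \epsilon=\delta\kro{t}{5}.
\]
Here $m_+=m_-=2$, and Proposition~\ref{prop:rec} gives $T\bigl((Y+\epsilon X\sqrt5)c(x)\bigr)=-Z$.

In this trace we may replace $c(x)$ by its mean with its complex conjugate, which is
\[
\frac{\omega^d-\omega^{-d}}{\omega^d+\omega^{-d}-\eta^j-\eta^{-j}}
=\frac{2L_d}{1+(2F_d-\delta)\sqrt5}
=\frac{L_d\bigl((2F_d-\delta)\sqrt5-1\bigr)}{2N_\delta}.
\]
The denominators, and so also $x-1$, are invertible in $R$ because $p\nmid N_\delta$. Hence $L_d\bigl(5\epsilon(2F_d-\delta)X-Y\bigr)=-2N_\delta Z$, which is \eqref{eqn:five}.

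By \eqref{eqn:odd}, $F_dL_dN_1N_{-1}$ divides $F_{5d}L_{5d}=F_{10d}$. If $p\nmid F_{10d}$, we may therefore subtract the two equations \eqref{eqn:five} and cancel $20F_d$. This leaves $Z=\kro{t}{5}L_dX$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:WSS}}
Let $2^e$ and $5^f$ be the exact powers of $2$ and $5$ dividing $n-1$. We first show that $Z=0$, and then that $X=0$.

\medskip
\noindent{\it The case $e\ge2$.}
Lemma~\ref{lem:even}(a) with $d=2^{e-1}$ gives $Z=0$, unless $w^{2^{e-1}}\equiv1\pmod p$. Suppose that this congruence holds. The conjugates of $w^2$ are $w^{\pm2}$, so $w^2$ has the same order modulo every prime above $p$. This order is not $1$, because $1-w^2=\sqrt5\,\omega$. So $w^{2^j}\equiv-1\pmod p$ for some $j$ with $1\le j\le e-2$. Lemma~\ref{lem:even}(c) with $d=2^j5^f$ now gives $Z=0$.

\medskip
\noindent{\it The case $e=1$.}
Lemma~\ref{lem:even}(b) with $d=2$ gives $Z=3\chi X$.

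If $f\ge1$, we may also take $d=10$, with the same $\chi$. We get either $Z=0$ or $125Z=825\chi X$. The latter gives $450X=0$, so again $Z=0$.

If $f=0$ and $p\ne11$, then $p\nmid F_{10}=55$, and Lemma~\ref{lem:odd} gives $Z=\pm X$. Hence $X=Z=0$.

The case $f=0$, $p=11$ does not occur. Indeed, from
\[
\omega^{10}=1+11(5\omega+3),\qquad (2-i)^3=2-11i,\qquad 2^{10}=1+11\cdot93
\]
we find $(X,Y,Z)=(8,9,2)$. Equation \eqref{eqn:five} with $d=\delta=1$ then reads $9\pm40\equiv4\pmod{11}$, which is false for both signs.

\medskip
\noindent{\it Conclusion.}
We now know that $Z=0$. The numbers $F_{2^{e+1}}$ and $F_{10\cdot5^f}$ have greatest common divisor $F_2=1$, so one of them is prime to $p$. If it is the first, apply Lemma~\ref{lem:even}(b) with $d=2^e$. If it is the second, apply Lemma~\ref{lem:odd} with $d=5^f$. In either case $p\nmid F_dL_d$, and we obtain $X=0$.

Let $m=p-\kro{p}{5}$. It is classical that $p\mid F_m$. So $(\omega/\omega')^m=1+p\gamma$, where $\gamma=\sqrt5\,(\omega')^{-m}F_m/p$. Applying $q$ gives $-\gamma=2mX\sqrt5=0$ in $R$. Hence $p^2\mid F_m$. \qed

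\medskip
A crude bound for $p$ makes the result unconditional.

\begin{cor}\label{cor:pm1}
If $p\ge7$, $n>2$ and $n\equiv\pm1\pmod p$, then $F_n$ is not a $p$-th power.
\end{cor}

\begin{proof}
Suppose that $F_n=y^p$. By Proposition~\ref{prop:even}, $n$ is odd. Write $n=kp+\epsilon$ with $\epsilon=\pm1$, and put $\alpha_1=y/\omega^k$ and $\alpha_2=\sqrt5\,\omega^{-\epsilon}$. Then
\[
0<\Lambda:=p\log\alpha_1+\log\alpha_2=\log(1+\omega^{-2n})<\omega^{-2n}.
\]
For two positive numbers in a real quadratic field, Matveev's estimate \cite[Corollary~2.3]{Ma} reads
\[
\log\Lambda>-1.4\cdot30^5\cdot2^{4.5}\cdot4\,(1+\log2)(1+\log p)A_1A_2 .
\]
Here $A_j\ge\max\{2h(\alpha_j),|\log\alpha_j|,0.16\}$, and $h$ is the absolute logarithmic height. Since $\alpha_1$ is an algebraic integer with $1/4<\alpha_1^p<1$, we may take $A_1=2k\log\omega$ and $A_2=\log5$. We get $p-1\le n/k<8.5\times10^9(1+\log p)$, so $p<10^{12}$. This contradicts Theorem~\ref{thm:WSS} and \cite{MR}.
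\end{proof}

\section{Deduction of Theorem~\ref{thm:Fib}}\label{sec:end}

The following Proposition is the part of \cite{BMS} that we have not been able to replace. We quote it without proof; the numbering is that of the arXiv version.

\begin{prop}[Bugeaud, Mignotte and Siksek]\label{prop:BMS}
Let $n\ge13$ and $p\ge7$ be primes with $F_n=y^p$. Then
\begin{enumerate}
\item[(a)] $n>25000$ \cite[Lemma~4.3]{BMS};
\item[(b)] $p<2\times10^8$ \cite[Sections~12 and~13]{BMS};
\item[(c)] $n\equiv\pm1\pmod p$ \cite[Proposition~7.3]{BMS}.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:Fib}, using Proposition~\ref{prop:BMS}]
By Proposition~\ref{prop:even} it remains to exclude $F_n=y^p$ with $n>1$ odd. By the first two items of Section~\ref{sec:survey}, we may assume that $p\ge7$ and that $n$ is an odd prime. Since $F_n\ge2^7$, we have $n\ge13$. Proposition~\ref{prop:BMS} and Theorem~\ref{thm:WSS} now show that $p$ is a Wall--Sun--Sun prime below $2\times10^8$. There is no such prime \cite{MR}.
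\end{proof}

\begin{remark}
Proposition~\ref{prop:BMS} does not depend on the parts of \cite{BMS} that we have replaced. The proof of (b) uses their sieve only through the inequality $\log y>10^{20}$. The first round of that sieve, reported to take $42$ seconds, gives $n>10^{47}$, and together with Peth\H{o}'s bound $p<5.1\times10^{17}$ \cite{Pe01} this is enough. So Sections 5, 8, 9 and 11 of \cite{BMS} are no longer needed for either Theorem. Neither are the Lucas sieve and the rest of the $97$-hour Fibonacci sieve.
\end{remark}

\end{document}
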